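\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\va}{\mathsf}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vr}{\mathbb{V}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lex}{\mathbin{\overrightarrow{\times}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rank}

\journal{-}

\begin{document}

\begin{frontmatter}

\title{Free \texorpdfstring{$\ell$}{l}-groups of finite rank are Hopfian}
\author{Claude}
\date{Autonomous unpublished manuscript}

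\begin{abstract}
We show that every surjective endomorphism of a finitely generated free lattice-ordered group is an automorphism; this answers a question of McCleary (Problem~12.52 of the Kourovka Notebook).
We first treat normal-valued $\ell$-groups, by simulating arbitrary elements of wreath products by periodic ones. We then pass to all $\ell$-groups by deforming an action on the real line and studying the germs at a point where a relation first fails.
The same method shows that the commutator subgroup of a free $\ell$-group has no strictly positive element.
In contrast, the Hopf property fails for the free algebras of every proper variety of distributive $\ell$-pregroups that does not consist of $\ell$-groups.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s:intro}

A \emph{lattice-ordered group} (\emph{$\ell$-group}) is a group with a lattice order that is invariant under multiplication on either side. Viewed as algebras $(G,\wedge,\vee,\cdot,{}^{-1},1)$, the $\ell$-groups form a variety; see \cite{BKW,Da}. The basic examples are the groups $\Aut(\Omega)$ of order-automorphisms of a chain $\Omega$, ordered pointwise, and by Holland's theorem \cite{Ho1} every $\ell$-group embeds into one of these. Free $\ell$-groups were described by Conrad \cite{Co} in terms of right orders on free groups. Their word problem was solved by Holland and McCleary \cite{HM}, and their representations are studied in \cite{Ko,Mc}; see \cite{CM} for a more recent account.

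An algebra is \emph{Hopfian} if all of its surjective endomorphisms are injective. For a free algebra of finite rank $n$, this says that any $n$ generators are free generators. McCleary asked whether the free $\ell$-group of finite rank $n>1$ is Hopfian. The question is Problem~12.52 of the Kourovka Notebook \cite{Kou} and Problem~1.29 in the list of Bludov, Glass, Kopytov and Medvedev \cite{BGKM}. In this paper we prove that the answer is positive for every $n$ (Theorem~\ref{t:main}).

The closest earlier result that we know of is due to Mundici, who proved that finitely generated free \emph{abelian} $\ell$-groups are Hopfian \cite{Mu1}; see \cite{Mu2} for unital abelian $\ell$-groups and MV-algebras. In the abelian case an endomorphism is a piecewise linear self-map of $\RR^n$, and invariance of domain applies. In general, $\RR^n$ has to be replaced by the infinite-dimensional space $\Aut(\RR)^n$. The familiar proof for free groups, by residual finiteness, does not carry over either. In fact, no property inherited by subalgebras can account for the theorem, since the free $\ell$-group of rank two has a non-Hopfian retract (Remark~\ref{r:retract}).

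Parts of our argument resemble the method of \emph{simulation}, which Galatos and Santschi \cite{GS2} use to prove that proper varieties of distributive $\ell$-pregroups are periodic, and which is related to the diagrams of \cite{HM}. The value of a term at a point depends only on a finite window of its arguments, so the failure of an equation passes to any algebra that can reproduce these arguments on every finite window. In \cite{GS2} this is applied to local components in a wreath product, in order to compare an arbitrary algebra with algebras of periodic or finitely supported functions. We apply the finite-window principle to the equations that generate the kernel of a surjective endomorphism.

In Section~\ref{s:periodic} we simulate arbitrary elements of a wreath product by periodic ones, which depend on only finitely many parameters. This shows that the equations in the kernel hold in all normal-valued $\ell$-groups. The normal-valued $\ell$-groups form the largest proper variety of $\ell$-groups \cite{Ho2}, and the main difficulty is to get beyond it.

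To this end, in Section~\ref{s:germs} we define a notion of simulation for actions of a free group on arbitrary chains. An element of the free $\ell$-group that fixes a point $p$ has a local component at $p$, its \emph{germ}. The germ lies in the free $\ell$-group over the stabilizer of $p$, and it controls the element at every point that simulates $p$. In Section~\ref{s:failure} we take an action on $\RR$ in which the equations fail, deform it toward the trivial action, and locate a point where the failure first appears. By general position, the stabilizer of this point has rank at most two. In Section~\ref{s:main} we show that the germs at this point again form the kernel of a surjective endomorphism of a free $\ell$-group, and that this kernel is generated by shorter equations. The theorem follows by descent.

We end with three further results in Section~\ref{s:app}. The same descent shows that no strictly positive element of a free $\ell$-group is a product of commutators. A short computation shows that a free $\ell$-group of rank at least two has no weakly abelian total order, which answers Problem~1.5 of \cite{BGKM}. Finally, using the main theorem of \cite{GS2}, we show that the Hopf property fails in every proper variety of distributive $\ell$-pregroups other than the varieties of $\ell$-groups.

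\section{Preliminaries}\label{s:prelims}

We call a variety \emph{Hopfian} if its finitely generated free algebras are Hopfian, and we write $\vr(A)$ for the variety generated by an algebra $A$. For $n$-tuples $\bs,\bt$ of terms in $x_1,\dots,x_n$, we denote by $\bs\circ\bt$ the tuple with entries $s_i(t_1,\dots,t_n)$, and we set $\id=(x_1,\dots,x_n)$.

\begin{lemma}\label{l:terms}
Let $\va V$ be a variety and let $\varphi_{\bt}$ be the endomorphism $x_i\mapsto t_i$ of its free algebra on $x_1,\dots,x_n$. Then $\varphi_{\bt}$ is surjective iff $\va V\models\bs\circ\bt\approx\id$ for some $\bs$. In this case the kernel of $\varphi_{\bt}$ is generated by the pairs $((\bt\circ\bs)_i,x_i)$, $1\leq i\leq n$.
\end{lemma}

\begin{proof}
The first claim holds because $\varphi_{\bt}(s_i)=(\bs\circ\bt)_i$. For the second, we have $\varphi_{\bt}\varphi_{\bs}=\id$, so $e=\varphi_{\bs}\varphi_{\bt}$ satisfies $\varphi_{\bt}e=\varphi_{\bt}$. Hence the given pairs, which are the pairs $(e(x_i),x_i)$, lie in the kernel. Modulo the congruence that they generate, $e(a)\equiv a$ for all $a$. So $\varphi_{\bt}(a)=\varphi_{\bt}(b)$ implies $a\equiv e(a)=e(b)\equiv b$.
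\end{proof}

Thus $\va V$ is Hopfian iff, for all $n$ and all $n$-tuples $\bs,\bt$,
\begin{equation}\label{eq:hopf}
\va V\models\bs\circ\bt\approx\id\quad\Longrightarrow\quad\va V\models\bt\circ\bs\approx\id.
\end{equation}
In particular, every join of Hopfian varieties is Hopfian. We include the short proof of the abelian case.

\begin{lemma}[\cite{Mu1}]\label{l:abelian}
The variety of $\ell$-groups $\vr(\ZZ)=\vr(\RR)$ is Hopfian.
\end{lemma}

\begin{proof}
If $\bs\circ\bt\approx\id$ holds in $\RR$, then $\bt$ defines a continuous injection $\RR^n\to\RR^n$ fixing $0$. By invariance of domain, its image contains a neighborhood of $0$. The map commutes with multiplication by positive scalars, so it is onto. Hence $\bt\circ\bs\approx\id$ holds in $\RR$.
\end{proof}

Homomorphisms between $\ell$-groups preserve the lattice operations, unless we call them group homomorphisms. Their kernels, the \emph{ideals}, are the normal convex $\ell$-subgroups. We write $|a|=a\vee a^{-1}$ and compose maps from right to left. In $\Aut(\Omega)$ we have $|a|\wedge|b|=1$ iff no point is moved by both $a$ and $b$.

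For a free group $F$, we denote by $\FL(F)$ the free $\ell$-group on a basis of $F$. It contains $F$ as a subgroup, and every group homomorphism from $F$ to an $\ell$-group extends uniquely to a homomorphism on $\FL(F)$; so the choice of basis is immaterial. An $\ell$-group $G$ \emph{satisfies} an element or a subset of $\FL(F)$ if every homomorphism $\FL(F)\to G$ sends it to $1$. The free $\ell$-group of rank one is $\ZZ\times\ZZ$. Hence, if $\rk F\leq1$, then $\FL(F)$ is abelian and $\ZZ$ satisfies none of its non-identity elements.

We say that $r\in\FL(F)$ is \emph{built from} a finite set $S\subseteq F$ if it lies in the sublattice generated by $S\cup\{1\}$, that is, if
\begin{equation}\label{eq:nf}
r=\bigvee_{i\in I}\bigwedge_{j\in J_i}w_{ij},\qquad w_{ij}\in S\cup\{1\},
\end{equation}
with finite non-empty index sets. Every element is built from some $S$. Given a basis $X$ of $F$, the \emph{size} $\|r\|_X$ is the least possible sum of the lengths of the words in such an $S$. If $X$ is finite, then there are only finitely many elements of each size.

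An \emph{action} of $F$ on a chain $\Omega$ is a group homomorphism $F\to\Aut(\Omega)$. We always extend it to $\FL(F)$. By \eqref{eq:nf}, the orbits of $F$ and of $\FL(F)$ coincide. An action \emph{annihilates} an element or a subset of $\FL(F)$ if it sends it to the identity map.

\begin{lemma}[cf.\ \cite{HM}]\label{l:diagram}
If $r\in\FL(F)$ and $r\neq1$, then some action of $F$ on $\RR$ by compactly supported $C^1$-diffeomorphisms does not annihilate $r$.
\end{lemma}

\begin{proof}
By Holland's theorem, $r(p)\neq p$ for some point $p$ in some action. Let $r$ be built from $S$, and let $P$ consist of $p$ and the points $v(p)$, where $v$ is a final segment of a word in $S$. Identify the finite chain $P$ with a subset of $\RR$. Each basis element induces a strictly increasing partial map on $P$, which extends to a compactly supported $C^1$-diffeomorphism of $\RR$. In the resulting action the points $w(p)$, $w\in S$, are unchanged, and hence so is $r(p)$.
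\end{proof}

For an $\ell$-group $G$, the \emph{wreath product} $G\wr\ZZ$ is the $\ell$-group on $\ZZ\times G^{\ZZ}$ with
\[
(c,a)(c',a')=\bigl(c+c',(a_{l+c'}a'_l)_{l\in\ZZ}\bigr),
\]
where $(c,a)\leq(c',a')$ iff $c<c'$, or $c=c'$ and $a_l\leq a'_l$ for all $l$. We call $c$ the \emph{global} and $a$ the \emph{local component}. We set $W_1=\ZZ$ and $W_{k+1}=W_k\wr\ZZ$. We write $\va{NV}$ for the variety of normal-valued $\ell$-groups and $\va A^k$ for the $k$th power of the variety of abelian $\ell$-groups. The following facts are all that we need about them.

\begin{proposition}[\cite{Wo,GHM}]\label{p:NV}\hfill
\begin{enumerate}[label=\textup{(\roman*)}]
\item An $\ell$-group is in $\va{NV}$ iff $ab\leq b^2a^2$ for all $a,b\geq1$.
\item $\va A^k=\vr(W_k)$ for all $k\geq 1$, and $\va{NV}=\bigvee_{k\geq1}\va A^k$.
\end{enumerate}
\end{proposition}

\section{Periodic elements and wreath products}\label{s:periodic}

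In this section we show that $\va{NV}$ is Hopfian. An element $(c,a)$ of $G\wr\ZZ$ is \emph{$m$-periodic} if $a_{l+m}=a_l$ for all $l$. The $m$-periodic elements form an $\ell$-subgroup; for $G=\ZZ$ these are the $\ell$-groups of Scrimger \cite{Sc}. We first check that periodic elements simulate all the others.

\begin{lemma}\label{l:window}
Let $G$ be an $\ell$-group, $t(x_1,\dots,x_n)$ a term and $c\in\ZZ^n$. There are $k\geq0$ and a term $t^c$ such that, for all $a^1,\dots,a^n\in G^{\ZZ}$, the element $t((c_1,a^1),\dots,(c_n,a^n))$ has global component $t(c)$, and for each $l\in\ZZ$ the $l$th coordinate of its local component is
\[
t^c\bigl(a^i_{l+j}:1\leq i\leq n,\ -k\leq j\leq k\bigr).
\]
Consequently, an equation holds in $G\wr\ZZ$ if, for every $m\geq 1$, it holds for all tuples of $m$-periodic elements.
\end{lemma}

\begin{proof}
We use induction on $t$. Products and inverses are computed coordinatewise after shifts that depend only on the global components, hence only on $c$. A join or meet is computed coordinatewise if the two global components are equal. Otherwise it is one of its two arguments, and which one depends only on $c$. This proves the first claim.

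If an equation fails at some tuple, then it fails in the global component or in one coordinate of the local component. By the first claim, the failure persists if we alter the $a^i$ outside a suitable finite interval. If the interval has $m$ elements, we can alter them so that they all become $m$-periodic.
\end{proof}

The next proof follows the pattern of the classical argument, by periodic points, that an injective cellular automaton on $\ZZ$ is surjective; cf.\ \cite{Go}.

\begin{proposition}\label{p:wreath}
If $\vr(G)$ is Hopfian, then so is $\vr(G\wr\ZZ)$.
\end{proposition}

\begin{proof}
We verify \eqref{eq:hopf}. Suppose that $\bs\circ\bt\approx\id$ holds in $G\wr\ZZ$. Then it holds in the quotient $\ZZ$, so $\bt\circ\bs\approx\id$ holds in $\ZZ$ by Lemma~\ref{l:abelian}. Fix $m\geq1$ and $c\in\ZZ^n$, and let $b=\bs(c)$; thus $\bt(b)=c$.

Let $P_b$ and $P_c$ be the sets of $n$-tuples of $m$-periodic elements with global components $b$ and $c$, respectively. We identify both sets with $G^{mn}$ by listing the coordinates $0,\dots,m-1$ of the local components. By Lemma~\ref{l:window}, $\bt$ maps $P_b$ to $P_c$ and $\bs$ maps $P_c$ to $P_b$, and these maps are given by $mn$-tuples $\bt'$ and $\bs'$ of terms in $mn$ variables. Since $\bs'\circ\bt'\approx\id$ holds in $G$, so does $\bt'\circ\bs'\approx\id$. Hence $\bt\circ\bs$ is the identity on $P_c$. As $m$ and $c$ were arbitrary, $\bt\circ\bs\approx\id$ holds in $G\wr\ZZ$ by Lemma~\ref{l:window}.
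\end{proof}

\begin{corollary}\label{c:NV}
The varieties $\va A^k$ and $\va{NV}$ are Hopfian. Moreover, if $F$ has finite rank, then the kernel of a surjective endomorphism of $\FL(F)$ is a finitely generated ideal that is satisfied by every normal-valued $\ell$-group.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{l:abelian} and Propositions~\ref{p:wreath} and~\ref{p:NV}(ii). By Lemma~\ref{l:terms}, the kernel is generated by the elements $(\bt\circ\bs)_ix_i^{-1}$, where $\bs\circ\bt\approx\id$ holds in all $\ell$-groups. By \eqref{eq:hopf} for $\va{NV}$, all normal-valued $\ell$-groups satisfy these elements.
\end{proof}

\section{Simulating actions}\label{s:germs}

We now define germs and determine what happens to an ideal when we pass to its germs. Throughout this section, a free group $F$ with basis $X$ acts on a chain $\Omega$. We fix $p\in\Omega$, and denote its orbit by $O$, its stabilizer in $F$ by $H$, and its stabilizer in $\FL(F)$ by $\FL(F)_p$. Note that $\FL(F)_p$ is an $\ell$-subgroup.

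We recall the standard description of $H$; see \cite{LS}. The \emph{Schreier graph} $\Gamma$ has vertex set $O$ and, for each $q\in O$ and $x\in X$, an edge labeled $x$ from $q$ to $x(q)$. A reduced word $w$, read from right to left, traces a path from $q$ to $w(q)$. Fix a spanning tree $T$ of $\Gamma$ and let $\tau_q\in F$ be the word tracing the path in $T$ from $p$ to $q$; so $\tau_q(p)=q$ and $\tau_p=1$. Then $H$ has a basis $Y$ indexed by the edges outside $T$. For $w\in F$, the element $\tau_{w(q)}^{-1}w\tau_q$ of $H$ is a word in $Y$ with one letter for each passage of the path of $w$ from $q$ through an edge outside $T$.

An action of $H$ on a non-empty chain $\Lambda$ \emph{induces} an action of $F$ on the lexicographic product $O\lex\Lambda$ by
\[
w(q,\lambda)=\bigl(w(q),\ \tau_{w(q)}^{-1}w\tau_q(\lambda)\bigr).
\]
Here $\tau_q(p,\lambda)=(q,\lambda)$, and $h(p,\lambda)=(p,h(\lambda))$ for $h\in H$. The projection to $O$ preserves the order, so the first coordinate of $g(q,\lambda)$ is $g(q)$ for all $g\in\FL(F)$.

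Let $p'$ be a point in a second action of $F$, and let $S\subseteq F$ be finite. We say that $p'$ \emph{simulates $p$ on $S$} if
\[
v(p)<w(p)\ \Longrightarrow\ v(p')<w(p')\qquad\text{for all }v,w\in S\cup\{1\}.
\]
Equalities need not be preserved. In the next lemma, $\FL(H)$ acts on $p'$ through the restriction of the second action to $H$.

\begin{lemma}\label{l:germ}
There is a surjective homomorphism $\gamma_p\colon\FL(F)_p\to\FL(H)$ that is the identity on $H$ and has the following properties whenever $r\in\FL(F)_p$ is built from $S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\gamma_p(r)$ is built from $S\cap H$.
\item If $p'$ simulates $p$ on $S$, then $r(p')=\gamma_p(r)(p')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r$ as in \eqref{eq:nf}. Since $r(p)=p$, we have $\min_jw_{ij}(p)\leq p$ for every $i$, and the set $I^0$ of those $i$ for which equality holds is non-empty. For $i\in I^0$, let $J_i^0=\{j\in J_i:w_{ij}\in H\}$, and define
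\[
r^0=\bigvee_{i\in I^0}\bigwedge_{j\in J_i^0}w_{ij}\in\FL(H).
\]
Suppose that $p'$ simulates $p$ on $S$. For $i\in I^0$, every $w_{ij}$ with $j\notin J_i^0$ moves $p$ up, so $\min_jw_{ij}(p')$ is attained in $J_i^0$. For $i\notin I^0$, some $w_{ij}$ moves $p$ down, so $\min_jw_{ij}(p')<h(p')$ for all $h\in(S\cup\{1\})\cap H$. Therefore $r(p')=r^0(p')$.

Now let $\FL(H)$ act faithfully on a non-empty chain $\Lambda$ and consider the induced action. Each point $(p,\lambda)$ simulates $p$ on every $S$, so
\begin{equation}\label{eq:local}
r(p,\lambda)=(p,r^0(\lambda))\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
By faithfulness, $r^0$ depends only on $r$, and $\gamma_p(r):=r^0$ defines a homomorphism. It is the identity on $H$, hence surjective.
\end{proof}

We call $\gamma_p(r)$ the \emph{germ} of $r$ at $p$. Note that \eqref{eq:local} holds in every induced action, faithful or not. The next lemma identifies the kernel of $\gamma_p$ with the germinal subgroup of $\FL(F)_p$, a notion familiar from \cite{BKW}. What matters for us is that this description does not refer to the subgroup $F$ of $\FL(F)$.

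\begin{lemma}\label{l:kernel}
If $H\neq F$, then
\[
\ker\gamma_p=\{r\in\FL(F):|r|\wedge|g|=1\text{ for some }g\in\FL(F)\text{ with }g(p)\neq p\}.
\]
\end{lemma}

\begin{proof}
Suppose that $|r|\wedge|g|=1$ and $g(p)\neq p$. In the action induced by a faithful action of $\FL(H)$, the element $g$ moves all points $(p,\lambda)$, so $r$ fixes them. Thus $r\in\FL(F)_p$, and $\gamma_p(r)=1$ by \eqref{eq:local}.

Conversely, let $\gamma_p(r)=1$. Choose a set $S$ from which $r$ is built and which contains an element outside $H$. Set
\[
g=\bigwedge\{v^{-1}w\vee1:v,w\in S\cup\{1\},\ v(p)<w(p)\}.
\]
Then $g(p)>p$. In a faithful action of $\FL(F)$, every point moved by $g$ simulates $p$ on $S$, and so is fixed by $r$, by Lemma~\ref{l:germ}(ii). Hence $|r|\wedge|g|=1$.
\end{proof}

For the rest of the section, let $N$ be an ideal of $\FL(F)$ that is annihilated by the action. Then $N$ is an ideal of $\FL(F)_p$, so $N_p:=\gamma_p[N]$ is an ideal of $\FL(H)$. For $r\in N$ and $q\in O$ we set
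\[
r_q=\gamma_p(\tau_q^{-1}r\tau_q)\in N_p.
\]

\begin{lemma}\label{l:generators}
If $N$ is generated as an ideal by $R$, then $N_p$ is generated as an ideal by $\{r_q:r\in R,\ q\in O\}$.
\end{lemma}

\begin{proof}
Let $M\subseteq N_p$ be the ideal generated by these elements, and let $\FL(H)/M$ act faithfully on a non-empty chain $\Lambda$. By \eqref{eq:local}, in the induced action $\tau_q^{-1}r\tau_q$ fixes $(p,\lambda)$ for all $r\in R$, $q\in O$ and $\lambda\in\Lambda$. That is, $r$ fixes $(q,\lambda)$. So the induced action annihilates $R$, and hence $N$. By \eqref{eq:local} again, $N_p$ acts trivially on $\Lambda$, which gives $N_p\subseteq M$.
\end{proof}

\begin{lemma}\label{l:free}
Suppose that $H\neq F$ and that $\FL(F)/N$ is a free $\ell$-group. Then $\FL(H)/N_p$ is a free $\ell$-group. If, in addition, $\rk H\leq2$ and $H\cap N_p=\{1\}$, then $\FL(H)/N_p\cong\FL(H)$.
\end{lemma}

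\begin{proof}
Let $\varphi\colon\FL(F)\to\FL(E)$ be a surjective homomorphism with kernel $N$, where $E$ is a free group. The action factors through $\varphi$. This gives an action of $E$ on $\Omega$ in which the stabilizer $K$ of $p$ is a proper subgroup of $E$. Let $\gamma'_p\colon\FL(E)_p\to\FL(K)$ be its germ homomorphism. As $\varphi$ maps $\FL(F)_p$ onto $\FL(E)_p$, the homomorphism $\theta=\gamma'_p\varphi\colon\FL(F)_p\to\FL(K)$ is surjective. We claim that $\ker\theta=\gamma_p^{-1}[N_p]$.

The kernel of $\theta$ contains $N$. By Lemma~\ref{l:kernel}, applied to both actions, it also contains $\ker\gamma_p$. Hence it contains $\gamma_p^{-1}[N_p]=N\cdot\ker\gamma_p$. Conversely, let $\theta(r)=1$. By Lemma~\ref{l:kernel} for $E$, there is $g\in\FL(F)$ with $g(p)\neq p$ and $m:=|r|\wedge|g|\in N$. Then $|r|m^{-1}\wedge|g|m^{-1}=1$, and $|g|m^{-1}$ moves $p$. By Lemma~\ref{l:kernel} for $F$, we get $|\gamma_p(r)|=\gamma_p(m)\in N_p$, so $\gamma_p(r)\in N_p$. This proves the claim, and therefore $\FL(H)/N_p\cong\FL(K)$.

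For the last statement we show that $\rk K=\rk H$. Give the free abelian group $K/[K,K]$ a total group order. It is then a homomorphic image of $\FL(K)$, hence of $\FL(H)$. Every subgroup of a totally ordered group is a sublattice, so it is a group homomorphic image of $H$. Thus $\rk K\leq\rk H$. On the other hand, $H$ embeds as a group into $\FL(K)$, since $H\cap N_p=\{1\}$. So if $\rk H=1$, then $K$ is non-trivial; and if $\rk H=2$, then $\FL(K)$ is not abelian and $\rk K\geq2$.
\end{proof}

\section{The first failure}\label{s:failure}

In this section we consider equations that hold in $\va{NV}$ but not in all $\ell$-groups. We construct a one-parameter family of actions on $\RR$ in which they first hold and then fail, and in which all stabilizers are small. Throughout, $F$ has basis $X=\{x_1,\dots,x_n\}$.

We begin by showing that each equation of $\va{NV}$ holds for maps that are nearly isometries. This is similar in spirit to Thurston's stability theorem \cite{Th}.

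\begin{lemma}\label{l:lipschitz}
Suppose that every normal-valued $\ell$-group satisfies $r\in\FL(F)$. Then there is $\delta\in(0,1)$ such that $r$ is annihilated by every action on $\RR$ in which all the functions $z\mapsto x_i(z)-z$ are $\delta$-Lipschitz.
\end{lemma}

\begin{proof}
For $g\in\Aut(\RR)$, let $\mu(g)\in[1,\infty]$ be the least $\mu$ such that
\[
\mu^{-1}(z'-z)\leq g(z')-g(z)\leq\mu(z'-z)\qquad\text{for all }z<z'.
\]
We have $\mu(gh)\leq\mu(g)\mu(h)$ and $\mu(g^{-1})=\mu(g)$, and both $\mu(g\vee h)$ and $\mu(g\wedge h)$ are at most $\max\{\mu(g),\mu(h)\}$. So the sequences $(g_k)$ in $\Aut(\RR)$ with $\mu(g_k)\to1$ form an $\ell$-group. Let $Q$ be its quotient by the ideal of eventually trivial sequences.

We claim that $Q\in\va{NV}$. Let $a,b\geq1$ in $\Aut(\RR)$ with $\mu(a),\mu(b)\leq\frac54$. For $z\in\RR$, put $\alpha=a(z)-z\geq0$ and $\beta=b(z)-z\geq0$. Then $a^2(z)\geq z+\frac95\alpha$ and $b^2(z)\geq z+\frac95\beta$, so
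\[
b^2a^2(z)\geq z+\tfrac95\beta+\tfrac{16}{25}\cdot\tfrac95\alpha\geq z+\alpha+\tfrac54\beta\geq ab(z).
\]
The claim follows by Proposition~\ref{p:NV}(i).

If the lemma failed, then for each $k\geq2$ there would be an action that does not annihilate $r$ and in which $\mu(x_i)\leq(1-1/k)^{-1}$ for all $i$. Together these actions would define a homomorphism $\FL(F)\to Q$ that does not send $r$ to $1$, a contradiction.
\end{proof}

Let $B$ be the Banach space of tuples $u=(u_1,\dots,u_n)$ of $C^1$-functions $\RR\to\RR$ such that all $u_i$ and $u_i'$ tend to $0$ at $\pm\infty$. The norm $\|u\|$ is the largest of the suprema of the $|u_i|$ and the $|u_i'|$. Let $U\subseteq B$ be the open set of tuples with $u_i'>-1$ everywhere, for all $i$. For $u\in U$ and $\eps\in(0,1]$, the \emph{$\eps$-action} of $F$ on $\RR$ is given by
\[
x_i^\eps(z)=z+\eps u_i(z).
\]
We write $r^\eps$ for the map by which $r\in\FL(F)$ acts. By induction on terms, $r^\eps(z)$ is a continuous function of $(u,\eps,z)$. We call $u\in U$ \emph{generic} if
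\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item in every $\eps$-action, the stabilizer in $F$ of every point has rank at most two;
\item in every $\eps$-action, no point is fixed by two distinct elements of $X$;
\item if $\eps$ and $z$ are rational, then the stabilizer in $F$ of $z$ in the $\eps$-action is trivial.
\end{enumerate}

\begin{lemma}\label{l:generic}
The generic tuples are dense in $U$.
\end{lemma}

\begin{proof}
Let $D$ be $(0,\infty)\times\RR$, or $\{1\}\times\RR$, or a single rational point of $(0,1]\times\RR$, and let $k\in\{2,1,0\}$ be its dimension. We show that for all $u\in U$ outside a meager set, and all $(\eps,z)\in D$ with $\eps\leq1$, the stabilizer of $z$ in the $\eps$-action has rank at most $k$. There are countably many choices of $D$, so the lemma then follows from Baire's theorem. (For (G2), note that the fixed points of $x_i^\eps$ are the zeros of $u_i$, whatever the value of $\eps$.)

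A \emph{pattern} is a finite connected directed graph with a base vertex $o$ and with edges labeled by $1,\dots,n$, such that distinct edges with the same label have distinct sources, and such that the numbers $v$ of vertices and $e$ of edges satisfy $e=v+k$. Given a pattern, let $M$ be the set of tuples $(\eps,(z_a)_a)$, with $a$ ranging over the vertices, such that $(\eps,z_o)\in D$ and the reals $z_a$ are pairwise distinct. This is a manifold of dimension $k+v-1=e-1$. We say that $u\in B$ \emph{realizes} the pattern at a point of $M$ if
\begin{equation}\label{eq:realize}
z_a+\eps u_i(z_a)-z_b=0\qquad\text{for each edge from $a$ to $b$ with label $i$.}
\end{equation}
If the stabilizer of $z$ in the $\eps$-action has rank greater than $k$, where $(\eps,z)\in D$, then its Schreier graph has $k+1$ edges outside a spanning tree. These edges, together with a finite subtree containing $z$ and their endpoints, form a pattern that $u$ realizes.

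There are countably many patterns, and each $M$ is a countable union of compact sets. For compact $C\subseteq M$, the set of all $u\in B$ that realize the pattern at some point of $C$ is closed. It remains to show that this set has empty interior.

Fix $u\in B$. Let $P\subseteq B$ be the finite-dimensional space of tuples with entries $\pi_i(z)\exp(-z^2)$, where the $\pi_i$ are polynomials of degree less than $v$. The left-hand sides of \eqref{eq:realize} for $u+f$, where $f\in P$, define a $C^1$-map $\Phi\colon M\times P\to\RR^e$. At a fixed point of $M$, the map $\Phi$ is affine in $f$. Its linear part is surjective by Lagrange interpolation, because distinct edges give distinct pairs $(i,z_a)$. Hence $\Phi^{-1}(0)$ is empty or a $C^1$-manifold of dimension
\[
(e-1)+\dim P-e<\dim P,
\]
and its projection to $P$ has measure zero. So there are arbitrarily small $f\in P$ such that $u+f$ realizes the pattern nowhere.
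\end{proof}

\begin{proposition}\label{p:first}
Let $R\subseteq\FL(F)$ be a finite set that is satisfied by every normal-valued $\ell$-group and contains a non-identity element. Then there are a generic $u\in U$ and a point $(\eps_0,p)\in(0,1]\times\RR$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the $\eps$-action annihilates $R$ for all $\eps\in(0,\eps_0]$;
\item every neighborhood of $(\eps_0,p)$ contains a point $(\eps,z)$ with $r^\eps(z)\neq z$ for some $r\in R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set of all $u\in U$ whose $1$-action does not annihilate $R$ is open, and it is non-empty by Lemma~\ref{l:diagram}. By Lemma~\ref{l:generic} it contains a generic $u$. For this $u$, the set
\[
Z=\{(\eps,z)\in(0,1]\times\RR:r^\eps(z)\neq z\text{ for some }r\in R\}
\]
is non-empty and open in $(0,1]\times\RR$. We show that it lies in a compact subset of $(0,1]\times\RR$.

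Choose $\delta$ as in Lemma~\ref{l:lipschitz} for all $r\in R$ at once. Then $Z$ has no point with $\eps\|u\|\leq\delta$. Next, let $d$ bound the sizes of the elements of $R$. The maps $x_i^\eps$ and their inverses move each point by at most $\|u\|$. So, for $r\in R$, the value $r^\eps(z)$ is unchanged if we alter the $u_i$ outside the window $[z-d\|u\|,z+d\|u\|]$. If $|z|$ is large enough, independently of $\eps$, then $|u_i'|\leq\delta$ on this window. Making each $u_i$ constant on either side of the window, we obtain $\delta$-Lipschitz functions, so $r^\eps(z)=z$ by Lemma~\ref{l:lipschitz}.

Thus the closure of $Z$ in $(0,1]\times\RR$ is compact. Let $(\eps_0,p)$ be a point of this closure with least first coordinate. Then (ii) holds, and $Z$ has no point with $\eps<\eps_0$. Since $Z$ is open and $\eps_0>0$, it has no point with $\eps=\eps_0$ either, which gives (i).
\end{proof}

\section{Surjective endomorphisms of free \texorpdfstring{$\ell$}{l}-groups}\label{s:main}

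We now combine the last two sections into a descent argument and deduce the main theorem. The quantity that decreases is the size of the generators of an ideal.

\begin{lemma}\label{l:size}
In the setting of Section~\ref{s:germs}, suppose that $\rk H\leq2$, that no point of $O$ is fixed by two distinct elements of $X$, and that $\ZZ$ satisfies $N_p$. Then for all $r\in N$ and $q\in O$, either $r_q=1$ or $\|r_q\|_Y<\|r\|_X$.
\end{lemma}

\begin{proof}
Let $r$ be built from a set $S$ of total length $\|r\|_X$. By Lemma~\ref{l:germ}(i), $r_q$ is built from
\[
S_q=\{\tau_q^{-1}w\tau_q:w\in S,\ w(q)=q\}.
\]
Each $w$ occurring here traces a closed path at $q$. The length of $\tau_q^{-1}w\tau_q$ with respect to $Y$ is at most the number of passages of this path through edges outside $T$. So if one of these paths uses an edge of $T$, then $\|r_q\|_Y<\|r\|_X$.

Otherwise, all these paths lie in a connected subgraph $\Delta$ of $\Gamma$ that contains $q$ and has no edge in $T$. As $\rk H\leq2$, the graph $\Delta$ has at most two edges. It does not consist of two loops at $q$, since their labels would be distinct elements of $X$ fixing $q$. Hence its fundamental group has rank at most one. The fundamental group of a connected subgraph is a free factor of that of the whole graph, so $S_q$ is contained in a free factor $H_0$ of $H$ of rank at most one.

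Thus $r_q$ is the image of some $a\in\FL(H_0)$ under the natural homomorphism $\FL(H_0)\to\FL(H)$. Every group homomorphism $H_0\to\ZZ$ extends to $H$, and $\ZZ$ satisfies $r_q\in N_p$. Therefore $\ZZ$ satisfies $a$, so $a=1$ and $r_q=1$.
\end{proof}

Let $\mathcal C$ be a class of pairs $(F,N)$, where $F$ is a free group of finite rank and $N$ is a finitely generated ideal of $\FL(F)$. We say that $\mathcal C$ is \emph{closed under germs} if the following holds. Whenever $(F,N)\in\mathcal C$, an action of $F$ annihilates $N$, and $p$ is a point whose stabilizer $H$ satisfies
\begin{equation}\label{eq:small}
H\neq F,\qquad\rk H\leq2,\qquad H\cap N_p=\{1\},
\end{equation}
we have $(H,N_p)\in\mathcal C$.

\begin{proposition}\label{p:descent}
Suppose that $\mathcal C$ is closed under germs and that, for each $(F,N)\in\mathcal C$, every normal-valued $\ell$-group satisfies $N$. Then $N=\{1\}$ for all $(F,N)\in\mathcal C$.
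\end{proposition}

\begin{proof}
Suppose not. Let $d$ be least such that, for some $(F,N)\in\mathcal C$ with $N\neq\{1\}$ and some basis $X$ of $F$, the ideal $N$ is generated by elements of size at most $d$. Fix such $F$, $N$ and $X$, and let $R$ be the finite set of all elements of $N$ of size at most $d$. Since $\ZZ$ satisfies $N$, we have $\rk F\geq2$.

Take $u$ and $(\eps_0,p)$ as in Proposition~\ref{p:first}. For all $\eps\leq\eps_0$, the $\eps$-action annihilates $R$, and hence $N$. We apply Section~\ref{s:germs} to the point $p$ in the $\eps_0$-action. By continuity, for each finite $S\subseteq F$ and all $(\eps,z)$ close enough to $(\eps_0,p)$, the point $z$ of the $\eps$-action simulates $p$ on $S$. So by Lemma~\ref{l:germ}(ii), for each $r\in N$,
\begin{equation}\label{eq:near}
r^\eps(z)=\gamma_p(r)^\eps(z)\qquad\text{for all $(\eps,z)$ in a neighborhood of $(\eps_0,p)$,}
\end{equation}
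where the right-hand side is computed in the restriction of the $\eps$-action to $H$.

We verify \eqref{eq:small}. By (G2) and (G1), $H\neq F$ and $\rk H\leq2$. Suppose that $h\in H$ and $h=\gamma_p(r)$ with $r\in N$. Choose a rational point $(\eps,z)$ with $0<\eps<\eps_0$ in the neighborhood given by \eqref{eq:near}. Then $h^\eps(z)=r^\eps(z)=z$, so $h=1$ by (G3).

Therefore $(H,N_p)\in\mathcal C$; in particular, $\ZZ$ satisfies $N_p$. By (G2) and Lemmas~\ref{l:generators} and~\ref{l:size}, $N_p$ is generated by elements of size less than $d$ with respect to $Y$. The minimality of $d$ gives $N_p=\{1\}$. As $R$ is finite, \eqref{eq:near} now yields a neighborhood of $(\eps_0,p)$ on which $r^\eps(z)=z$ for all $r\in R$. This contradicts Proposition~\ref{p:first}(ii).
\end{proof}

\begin{theorem}\label{t:main}
Every free $\ell$-group of finite rank is Hopfian.
\end{theorem}

\begin{proof}
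Let $\mathcal C$ be the class of pairs $(F,N)$ such that $F$ is a free group of finite rank and $N$ is an ideal of $\FL(F)$ with $\FL(F)/N\cong\FL(F)$. These ideals are exactly the kernels of surjective endomorphisms. By Corollary~\ref{c:NV}, each of them is finitely generated and is satisfied by every normal-valued $\ell$-group. By Lemma~\ref{l:free}, $\mathcal C$ is closed under germs. So all these kernels are trivial, by Proposition~\ref{p:descent}.
\end{proof}

In view of Lemma~\ref{l:terms}, the theorem can be restated as follows.

\begin{corollary}
Any $n$ elements that generate the free $\ell$-group of rank $n$ generate it freely. Equivalently, if $\bs\circ\bt\approx\id$ holds in all $\ell$-groups, then $\bs$ and $\bt$ define mutually inverse bijections of $G^n$ for every $\ell$-group $G$.
\end{corollary}

\begin{remark}\label{r:retract}
The theorem does not extend to finitely generated projective $\ell$-groups. Let $G$ be presented by generators $x,y$ and relations $x\geq1$, $y\geq1$. The assignment $x\mapsto x\vee1$, $y\mapsto y\vee1$ embeds $G$ as a retract of the free $\ell$-group on $x,y$. The endomorphism $x\mapsto x$, $y\mapsto xy$ of $G$ is surjective, and it sends $y^{-1}x\vee1$ to $y^{-1}\vee1=1$. But $y^{-1}x\vee1\neq1$ in $G$, as we see by mapping $x$ and $y$ to the integers $2$ and $1$.
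\end{remark}

\section{Commutators, total orders and \texorpdfstring{$\ell$}{l}-pregroups}\label{s:app}

Proposition~\ref{p:descent} is not specific to endomorphisms, and we begin with a second application. For an $\ell$-group $G$, we denote by $G'$ the commutator subgroup of the underlying group.

\begin{theorem}\label{t:commutator}
If $G$ is a free $\ell$-group and $1\leq r\in G'$, then $r=1$. In particular, distinct conjugate elements of a free $\ell$-group are incomparable.
\end{theorem}

\begin{proof}
A product of commutators involves only finitely many generators, so we may assume that the rank is finite. Let $\mathcal C$ consist of the pairs $(F,N)$, with $F$ of finite rank, such that $N$ is generated by an element $r\in\FL(F)'$ with $r\geq1$. We check the hypotheses of Proposition~\ref{p:descent}.

We first show by induction on $k$ that $W_k$ satisfies all such $r$; then so does every normal-valued $\ell$-group. The case $k=1$ is clear. For $W_k\wr\ZZ$, by Lemma~\ref{l:window} it suffices to evaluate $r$ at an $n$-tuple of $m$-periodic elements. Let $G_0$ be the free $\ell$-group of rank $mn$. The tuple is the image of a tuple of $m$-periodic elements of $G_0\wr\ZZ$ under the map induced by a homomorphism $\psi\colon G_0\to W_k$. The value of $r$ at the latter tuple is an $m$-periodic element $(0,a)$ with all $a_l\geq1$. The map $(c,b)\mapsto b_0\cdots b_{m-1}G_0'$ is a group homomorphism from the $m$-periodic elements to an abelian group, so $a_0\cdots a_{m-1}\in G_0'$. By induction, $\psi$ sends this product to $1$. Since $1\leq a_l\leq a_0\cdots a_{m-1}$, we get $\psi(a_l)=1$ for all $l$, as required.

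For closure under germs we use a version of the classical transfer. In the notation of Section~\ref{s:germs}, with $H$ of finite rank, define
\[
\kappa(g,q)=\gamma_p(\tau_{g(q)}^{-1}g\tau_q)\qquad\text{for }g\in\FL(F),\ q\in O.
\]
Then $\kappa(gh,q)=\kappa(g,h(q))\kappa(h,q)$. If $g$ is built from $S$, then $\kappa(g,q)$ is built from elements $\tau_{w(q)}^{-1}w\tau_q$ with $w\in S\cup\{1\}$, by Lemma~\ref{l:germ}(i). These are trivial unless the path of some $w\in S$ from $q$ uses one of the finitely many edges outside $T$. Hence $\kappa(g,q)=1$ for all but finitely many $q$, and
\[
g\longmapsto\prod_{q\in O}\kappa(g,q)\,\FL(H)'
\]
is a group homomorphism $\FL(F)\to\FL(H)/\FL(H)'$. It vanishes on $r$, and $\kappa(r,q)=r_q\geq1$. So the product of the non-trivial $r_q$, in any order, is an element of $\FL(H)'$ that lies above $1$ and above every $r_q$. By Lemma~\ref{l:generators} it generates $N_p$, so $(H,N_p)\in\mathcal C$.

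The first claim now follows from Proposition~\ref{p:descent}. For the second, note that $a\leq b^{-1}ab$ means $1\leq a^{-1}b^{-1}ab$.
\end{proof}

Kopytov proved that the lattice order of a free $\ell$-group extends to a total group order, and Problem~1.5 of \cite{BGKM} asks whether the extension can be \emph{weakly abelian}, that is, can satisfy $g^{-1}fg\leq f^2$ for all $g$ and all $f\geq1$. An element of the kind used in Lemma~\ref{l:kernel} shows that it cannot.

\begin{proposition}
The underlying group of a free $\ell$-group of rank at least two has no weakly abelian total order.
\end{proposition}

\begin{proof}
For distinct free generators $x,y$, let
\[
a=(x\wedge y^{-1}\wedge x^{-2}yx)\vee1,\qquad h=(x\wedge y)\vee1,\qquad a_i=x^iax^{-i}.
\]
In any action, $a$ moves $z$ iff $y(z)<z<x(z)$ and $x^2(z)<yx(z)$. In that case $h(z)=z$ and $hx(z)=x^2(z)$. Hence $h$ and $x^{-2}hx$ commute with $a$, so $ha_0h^{-1}=a_0$ and $ha_1h^{-1}=a_2$. For $f=a_0^{-1}a_1$ this gives
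\[
hfh^{-1}=f\cdot xfx^{-1}.
\]
Also $f\neq1$: in the action on $\RR$ with $x(z)=z+1$ and $y(z)=4z-1$, the point $1$ is moved by $a_1$ and fixed by $a_0$.

Every conjugate of $f$ is thus a product of two conjugates of $f$, so $f$ is a product of four of its conjugates. Suppose that $\preceq$ is a weakly abelian total order. Reversing it if necessary, we may assume that $1\prec f$. If $c$ is the least of the four conjugates, then $c^2\prec c^4\preceq f$. This is impossible, since $f$ is a conjugate of $c$.
\end{proof}

We conclude by showing that Theorem~\ref{t:main} fails in the closest generalizations of $\ell$-groups. An \emph{$\ell$-pregroup} is a monoid with a compatible lattice order and unary operations ${}^\ell,{}^r$ such that $x^\ell x\leq1\leq xx^\ell$ and $xx^r\leq1\leq x^rx$. It is \emph{$m$-periodic} if it satisfies $x^{\ell^m}\approx x^{r^m}$; the case $m=1$ gives the $\ell$-groups. Let $\va{DLP}$ be the variety of $\ell$-pregroups with distributive lattice reduct.

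We need two facts. By \cite{GS2}, for every proper subvariety of $\va{DLP}$ there is an $m$ such that all its members are $m$-periodic. By \cite{GG}, every $m$-periodic $\ell$-pregroup is isomorphic to an algebra of maps
\[
f(j,k)=(\widetilde f(j),f_j(k))
\]
on a chain $J\lex\ZZ$, where $\widetilde f\in\Aut(J)$ and each $f_j\colon\ZZ\to\ZZ$ is order-preserving with $f_j(k+m)=f_j(k)+m$. Multiplication is composition and the lattice operations are pointwise. Moreover, $f^{\ell\ell}(j,k)=(\widetilde f(j),f_j(k-1)+1)$, and $f^\ell=f^r=f^{-1}$ if $f$ is bijective.

\begin{proposition}
Let $\va V$ be a proper subvariety of $\va{DLP}$ that is not a variety of $\ell$-groups. Then no free algebra of $\va V$ of finite positive rank is Hopfian.
\end{proposition}

\begin{proof}
Choose $m$ such that all members of $\va V$ are $m$-periodic, and represent them as above. By Lemma~\ref{l:terms}, it suffices to find unary terms $s,t$ such that $s(t(x))\approx x$ holds in $\va V$ and $t(s(x))\approx x$ does not; any further generators can be left fixed.

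Let $h_j(f)$ and $h_j(f)+d_j(f)$ be the minimum and the maximum of $f_j(k)-k$ over $k\in\ZZ$. By monotonicity and periodicity, $0\leq d_j(f)<m$. As in \cite{GS1}, we consider the terms
\[
x^\flat=\bigwedge_{i=0}^{m-1}x^{\ell^{2i}}\qquad\text{and}\qquad x^\sharp=\bigvee_{i=0}^{m-1}x^{\ell^{2i}}.
\]
The maps $f^\flat$ and $f^\sharp$ send $(j,k)$ to $(\widetilde f(j),k+h_j(f))$ and $(\widetilde f(j),k+h_j(f)+d_j(f))$, respectively. Define
\[
d(x)=(x^\flat)^\ell x^\sharp,\quad c(x)=(x^\flat\vee1)^m\wedge d(x),\quad t(x)=x\,c(x),\quad s(x)=x\,c(x)^\ell.
\]
Then $d(f)$ translates the block $\{j\}\times\ZZ$ by $d_j(f)$. Say that $f$ \emph{rises at $j$} if $\widetilde f(j)>j$, or $\widetilde f(j)=j$ and $h_j(f)>0$. The map $c(f)$ translates the $j$th block by $d_j(f)$ if $f$ rises at $j$, and fixes it pointwise otherwise.

Multiplying $f$ on the right by a map that translates each block $j$ by $e_j$ leaves $\widetilde f$ and $d_j(f)$ unchanged and adds $e_j$ to $h_j(f)$. Hence $t(f)$ rises exactly where $f$ does, so $c(t(f))=c(f)$ and $s(t(f))=f$.

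Some member of $\va V$ contains a non-bijective $f$, and then $d_j(f)>0$ for some $j$. For $a=(f^\flat)^\ell f$ we have $\widetilde a=\id$, $h_j(a)=0$ and $d_j(a)=d_j(f)$ for all $j$. So $t(a)=a$. The element $b=a\,d(a)$ differs from $a$ and rises exactly where $d_j(a)>0$. Thus $c(b)=d(a)$ and $s(b)=a$, which gives $t(s(b))=a\neq b$.
\end{proof}

We do not know whether $\va{DLP}$ itself is Hopfian, nor whether every variety of $\ell$-groups is.

\end{document}
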